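\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\setcounter{tocdepth}{1}
\title[Schwartz Equivalence in Higher Dimensions]{On Schwartz Equivalence of Balls and Definable Domains in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46A11, Secondary 57N30, 03C64, 30C65}

\begin{abstract}
For $n\ge5$ we determine all the open subsets of $\bR^n$ that are Schwartz equivalent to the ball. They are the sets that are contractible and simply-connected at infinity with polynomial bounds. More generally, we describe the Schwartz equivalence class of every semi-algebraic open set in these dimensions. The main tool is an engulfing theorem in codimension three with polynomial bounds. We also prove, in every dimension, that two open sets definable in arbitrary o-minimal structures are Schwartz equivalent if and only if they are diffeomorphic, and that all quasiballs in $\bR^n$ are Schwartz equivalent when $n\neq4$.
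\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Schwartz space $\mathcal S(U)$ of an open set $U\subset\bR^n$ is the Fr\'echet space of those Schwartz functions on $\bR^n$ that vanish to infinite order outside $U$. Its dual is the space of tempered distributions on $U$. These spaces are the local models for the theory of Schwartz functions on Nash and definable manifolds \cite{dC,AG,Sh}. They depend on the metric geometry of $U$ near its boundary, and a diffeomorphism need not preserve them.

\subsection*{The problem of Schwartz equivalence.}
One calls $U,V\subset\bR^n$ \emph{Schwartz equivalent} if composition with some diffeomorphism $U\to V$ is an isomorphism $\mathcal S(V)\to\mathcal S(U)$. Shaviv \cite[Appendix C]{Sh} and Prywes and Shaviv \cite{PS} asked when this happens. It is shown in \cite{PS} that all quasidiscs are Schwartz equivalent, and, by an example of Nazarov, that a simply-connected planar domain need not be Schwartz equivalent to the disc. Two general methods for producing equivalences appear in these papers. One uses conformal maps and is confined to the plane. The other starts from a diffeomorphism that is definable in a polynomially bounded o-minimal structure. In both, the diffeomorphism is given in advance. In this paper we construct it from topological information.

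\subsection*{Main results.}
In the following statements, ``polynomial'' and ``tempered'' refer to bounds by powers of the function
\[
w_U(x):=2+|x|+\dist(x,\bR^n\setminus U)^{-1},\qquad x\in U .
\]
\begin{enumerate}
\item For $n\ge5$, an open subset of $\bR^n$ is Schwartz equivalent to the unit ball if and only if it is polynomially contractible and polynomially simply-connected at infinity (Theorem \ref{thm-ball}). These are conditions on filling Lipschitz spheres by Lipschitz balls.
\item Let $n\ge5$ and let $V\subset\bR^n$ be open and semi-algebraic, or definable in any o-minimal structure. An arbitrary open set is Schwartz equivalent to $V$ if and only if it is diffeomorphic to $V$ and tempered homotopy equivalent to $V$ (Theorem \ref{thm-homotopy}). The maps and homotopies in the last condition need only be H\"older, and need not be related to the diffeomorphism.
\item For every $n$, two open subsets of $\bR^n$, each definable in some o-minimal structure, are Schwartz equivalent if and only if they are diffeomorphic (Theorem \ref{thm-definable}).
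\item For $n\ge5$, every domain that is bi-H\"older homeomorphic to the ball is Schwartz equivalent to it (Corollary \ref{cor-holder}). For $n\ne4$, so is every quasiball (Theorem \ref{thm-quasiballs}).
\end{enumerate}
We do not settle (1) and (2) in dimensions $3$ and $4$, nor the case of quasiballs in $\bR^4$.

\subsection*{Bi-H\"older domains.}
By \cite[Theorem 3.4]{PS}, a conformal bi-H\"older map between bounded planar domains is a Schwartz equivalence. Conformality is used there to bound the derivatives. By (2), for $n\geq 5$ and diffeomorphic bounded domains, one of which is definable, the existence of a bi-H\"older homeomorphism is enough, even if it is nowhere differentiable.

\subsection*{Definable domains.}
By \cite[Corollary 4.9]{Sh}, diffeomorphisms definable in a polynomially bounded structure are Schwartz equivalences. This does not give (3) even for semi-algebraic sets, since diffeomorphic Nash manifolds need not be Nash diffeomorphic \cite{Shi}. In all other o-minimal structures there are definable diffeomorphisms that are not Schwartz equivalences \cite{Sh}. Planar semi-algebraic sets and some planar exponential cusps are treated in \cite{PS}. Result (3) contains these cases and applies, for instance, to all open sets definable in $\bR_{\rm an,exp}$.

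\subsection*{Engulfing.}
Result (1) is a quantitative form of Stallings' characterization of $\bR^n$ \cite{St}, and we follow his plan of engulfing two dual skeleta. The classical proofs of the engulfing theorem \cite{St,Ze} push an open set across one simplex after another. The number of pushes grows with the complexity of the data, and their distortions multiply. Some hypothesis is needed to do better, since in high dimensions the complexity of straightening a sphere or a ball has no recursive bound \cite{ABB,Na}. We show that homotopies with polynomial bounds yield engulfing diffeomorphisms with polynomial bounds (Theorem \ref{thm-engulfing}). The proof has a number of steps that depends only on the dimension, and each estimate then follows from effective quantifier elimination. For polynomial bounds in another problem of differential topology see \cite{CDMW}.

\subsection*{Structure of this paper.}
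Section \ref{sec-prelim} sets up the language of polynomial bounds. In Section \ref{sec-compress} we introduce compressible sets and show that diffeomorphic compressible sets are Schwartz equivalent. The rest of the paper consists of criteria for compressibility. Section \ref{sec-definable} treats definable sets. Section \ref{sec-engulfing} contains the engulfing theorem, which we apply in Sections \ref{sec-homotopy} and \ref{sec-ball} to prove (2) and (1). Section \ref{sec-quasi} proves (4).

\subsection*{Notation}
Smooth means $C^\infty$, and diffeomorphic means smoothly diffeomorphic. The letters $U,V$ denote non-empty open subsets of $\bR^n$, and $\bB$ is the open unit ball. We write $w=w_U$ when $U$ is understood, and
\[
U_a:=\{x\in U: w(x)\le a\},\qquad U(a,b):=\{x\in U:a<w(x)<b\}.
\]
The sets $U_a$ are compact and exhaust $U$. Note that
\begin{equation}\label{eq-w}
x\in U_a,\ |x-y|\le \tfrac1{2a}\quad\Longrightarrow\quad y\in U,\ |w(x)-w(y)|\le3a^2|x-y|.
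\end{equation}
The open $\eps$-neighborhood of $X$ is $N_\eps(X)$. The support of a homeomorphism is the closure of the set of points it moves. A set of negative dimension is empty.

\section{Preliminaries}\label{sec-prelim}

\subsection*{Schwartz functions}
By Taylor's formula (compare \cite[Proposition 3.2.2]{Sh}), $\mathcal S(U)$ consists of the smooth functions $s$ on $U$ for which all the norms $\|s\|_m:=\max_{|\alpha|\le m}\sup_U w^m|s^{(\alpha)}|$ are finite, and these norms define its topology.

\begin{lemma}\label{lem-criterion}
A smooth diffeomorphism $\phi\colon U\to V$ is a Schwartz equivalence if and only if there are numbers $N_k$ such that $w_V\circ\phi\le w_U^{N_0}$ and $|D^k\phi|\le w_U^{N_k}$ for all $k\geq1$, and the corresponding bounds hold for $\phi^{-1}$.
\end{lemma}
\begin{proof}
Sufficiency follows from the chain rule. Conversely, let $y=\phi(x)$ and let $b$ be a standard bump function of radius $1/(2w_V(y))$ that equals $1$ near $y$. By \eqref{eq-w}, the $m$-th norms of $b$ and of its products with the coordinate functions are at most $C_mw_V(y)^{2m+1}$. As $\phi^*$ is continuous, $w_U(x)\le\|b\circ\phi\|_1$ and $|D^k\phi(x)|$ are bounded by powers of $w_V(y)$. (Constant factors are absorbed since $w_V\ge2$.) The same argument applies to $\phi^{-1}$, and together these bounds give the claim.
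\end{proof}

\subsection*{Moderate families}
From now on, most numbers, sets and maps depend on an integer $T\ge2$, which is usually omitted from the notation. A \emph{constant} is independent of $T$. So are $U$, $V$ and the dimensions of all ambient spaces.

\begin{definition}
A quantity is \emph{moderate} if its absolute value is at most $T^C$ for a constant $C$. A \emph{scale} is a number $T^{-C}$, where $C$ is a constant positive integer. We write $X\ll W$ if $X$ is moderately bounded and $N_\eps(X)\subset W$ for some scale $\eps$.

A map $f$ on a moderately bounded set is \emph{moderately H\"older} if $|f|\le T^C$ and $|f(x)-f(y)|\le T^C|x-y|^{1/C}$ for a constant $C$. A \emph{moderate diffeomorphism} is a $C^2$-diffeomorphism $g$ of $\bR^n$ with moderately bounded support, such that the first and second derivatives of $g$ and $g^{-1}$ are moderate.
\end{definition}

Moderate diffeomorphisms form a group, and $X\ll W$ implies $g(X)\ll g(W)$. Also, $X\ll U$ if and only if $X\subset U_R$ for a moderate $R$.

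\subsection*{Elementary sets}
We use freely the basic properties of semi-algebraic and definable sets \cite{vdD}: $C^k$ cell decomposition, also in families, the formula for the dimension of a set in terms of its fibers, and the inequality $\dim(\overline X\setminus X)<\dim X$ for $X\neq\emptyset$.

\begin{definition}
A subset of $\bR^k$ is \emph{elementary} if it is a Boolean combination of a moderate number of sets $\{q>0\}$, where the polynomials $q$ have degree bounded by a constant and moderate integer coefficients. A map is elementary if its graph is.
\end{definition}

For example, if $h$ is a scale, then a moderately bounded union of faces of the grid $h\bZ^k$ is elementary.

\begin{theorem}[{\cite[Theorem 14.16]{BPR}}]\label{thm-qe}
For all $k,d$ there is $C$ with the following property. A prenex formula over $\bR$ with $k$ variables in total, involving $s$ integer polynomials of degree at most $d$ with coefficients bounded by $H\ge2$, is equivalent to a quantifier-free formula involving at most $Cs^C$ integer polynomials of degree at most $C$ with coefficients bounded by $H^C$.
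\end{theorem}

Thus, a set defined from elementary sets by a first-order formula that does not depend on $T$ is elementary. This covers images, closures, derivatives, tangent spaces, the set of points at which a set is a $C^4$-submanifold of a given dimension, and the set of parameters at which a fiber has a given dimension.

\begin{lemma}\label{lem-transfer}
\begin{enumerate}
\item If an elementary subset of $\bR$ contains, for each $T$, all sufficiently small positive numbers, then it contains $(0,\eps]$ for some scale $\eps$. In particular, an elementary function that is bounded for each $T$ is moderate, and disjoint compact elementary sets are at least a scale apart.
\item Let $E\subset\bR^k$ be elementary with empty interior. Every ball with moderate center whose radius is a scale contains a point $z\notin E$ whose coordinates are quotients of moderate integers.
\end{enumerate}
\end{lemma}
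\begin{proof}
A non-zero root of a non-zero integer polynomial with coefficients bounded by $H$ has modulus at least $1/(1+H)$. This gives (1). In (2), $E$ lies in the zero set of the product of its non-zero defining polynomials. This product has moderate degree $N$, and so cannot vanish on a grid of $(N+1)^k$ points.
\end{proof}

\begin{lemma}\label{lem-approx}
Let $\eps$ be a scale.
\begin{enumerate}
\item A moderately H\"older map on a subset of $\bR^k$ is $\eps$-close to the restriction of an elementary $C^4$ map defined on $\bR^k$.
\item A moderate diffeomorphism $g$ is $\eps$-close to a moderate diffeomorphism $\tilde g$ supported in $N_\eps(\supp g)$ that is elementary and $C^4$. Alternatively, $\tilde g$ can be taken smooth, with every derivative of $\tilde g$ and $\tilde g^{-1}$ moderate.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h$ be a small scale and let $\{\psi_\nu\}_{\nu\in h\bZ^k}$ be the partition of unity by products of B-splines of degree $5$. For (1), take $\sum c_\nu\psi_\nu$, where $c_\nu$ is a value of the map on $\supp\psi_\nu$ rounded to multiples of $h$, or $0$ if there is no such value.

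For (2), let $u=g-\mathrm{id}$. Let $\ell_\nu$ be the first order Taylor polynomial of $u$ at $\nu$, with $u(\nu)$ and $Du(\nu)$ rounded to multiples of $h^2$. Let $\tilde u$ be either $\sum\psi_\nu\ell_\nu$ or the mollification of $u$ at radius $h$. In both cases $\|\tilde u-u\|_{C^1}\le Ch(1+\|D^2u\|_\infty)$. Put $\tilde g=\mathrm{id}+\tilde u$. For a small enough scale $h$, the differential of $\tilde g\circ g^{-1}$ is within $1/2$ of the identity. So $\tilde g$ is a diffeomorphism and $D\tilde g^{-1}$ is moderate. The other bounds follow by differentiation.
\end{proof}

\section{Schwartz equivalence of compressible domains}\label{sec-compress}

\begin{definition}
An open set $U$ is \emph{compressible} if for every constant $a$ there are a constant $b$ and a moderate diffeomorphism $g$ such that
\[
\supp g\ll U,\qquad g=\mathrm{id}\text{ on }U_a,\qquad g(U_T)\subset U_b .
\]
\end{definition}

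By Lemma \ref{lem-approx}, applied to a map that fixes $U_{a+1}$, we may take $g$ smooth, with every derivative of $g^{\pm1}$ moderate. The definition is a quantitative version of Siebenmann's compression axiom \cite{Si2}. The conjugation in the next proof is the one familiar from Brown's monotone union theorem \cite{Br}. It is arranged so that distortion does not accumulate.

\begin{theorem}\label{thm-unique}
Diffeomorphic compressible open sets are Schwartz equivalent.
\end{theorem}
\begin{proof}
All maps in this proof are smooth. Let $\psi\colon U\to V$ be a diffeomorphism. There is a compact $K_1\subset U$ into which every compact subset of $U$ can be moved by a compactly supported diffeomorphism of $U$. Taking inverses of compressions, we find a compact set $K_2$ with $K_1\subset K_2\subset U$, a constant integer $A\ge2$, and diffeomorphisms $g_T,g_T'$, all of whose derivatives and those of their inverses are moderate, such that
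\begin{align*}
&g_T=\mathrm{id}\text{ on }K_1, && g_T(K_2)\supset U_T, && \supp g_T\subset U_{T^A},\\
&g'_T=\mathrm{id}\text{ on }\psi(K_1), && g'_T(\psi(K_2))\supset V_T, && \supp g'_T\subset V_{T^A}.
\end{align*}
Fix an open neighborhood $\Omega$ of $K_2$ with compact closure in $U$, and a compactly supported diffeomorphism $s$ of $U$ with $s(\Omega)\subset K_1$. Put $s'=\psi s\psi^{-1}$. Choose $T_0$ so that $U_{T_0}\cap\psi^{-1}(V_{T_0})$ contains $\Omega\cup\supp s$, and let $T_{j+1}=T_j^A$. Write $g_j,g_j'$ for $g_{T_j},g'_{T_j}$, and put $C_j=g_j(K_2)$ and $\Omega_j=g_j(\Omega)$. Then
\begin{equation}\label{eq-nested}
U_{T_j}\subset C_j\subset\Omega_j\subset U_{T_{j+1}},
\end{equation}
and similarly $V_{T_j}\subset C_j':=g_j'\psi(K_2)\subset V_{T_{j+1}}$. Define
\[
h_j:=(g_js^{-1}g_j^{-1})\,g_{j+1}\,s .
\]
On $\Omega$ we have $h_j=g_j$, since $g_j$ and $g_{j+1}$ fix $s(\Omega)$ pointwise. Outside $s^{-1}(K_2)$ we have $h_j=g_{j+1}s$, since the map in parentheses is supported in $U_{T_{j+1}}\subset C_{j+1}$. Define $h_j'$ in the same way from $g_j',g_{j+1}',s'$, and set
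\[
\phi_j:=g_j'\psi g_j^{-1},\qquad \Phi_j:=h_j'\psi h_j^{-1}.
\]
These are diffeomorphisms from $U$ to $V$. We have $\Phi_j=\phi_j$ on $\Omega_j$ and $\Phi_j=\phi_{j+1}$ outside $C_{j+1}$.

Hence the map $\Phi$ that equals $\phi_0$ on $\Omega_0$ and $\Phi_j$ on $\Omega_{j+1}\setminus C_j$ is a well-defined local diffeomorphism. It maps $C_0$ bijectively onto $C_0'$ and $C_{j+1}\setminus C_j$ bijectively onto $C'_{j+1}\setminus C_j'$, so it is a diffeomorphism onto $V$.

On $C_{j+1}\setminus C_j$, both $w_U$ and $w_V\circ\Phi$ lie between $T_j$ and $T_j^{A^2}$, by \eqref{eq-nested}. On this set $\Phi$ is a composition of eleven maps. Ten are among $g_j,g_{j+1},g_j',g'_{j+1},s,s'$ and their inverses. The other is $\psi$, evaluated in the fixed compact set $s^{-1}(K_2)$. So each derivative of $\Phi$, and of $\Phi^{-1}$ on the image, is bounded by a power of $T_j$ whose exponent does not depend on $j$. Lemma \ref{lem-criterion} finishes the proof.
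\end{proof}

\section{Definable domains}\label{sec-definable}

Fix an o-minimal expansion of the real field. A set or map depending on $T$ is \emph{uniformly definable} if all its instances belong to one definable family. We first replace a definable map by finitely many Lipschitz maps. The use of Lipschitz graphs is in the spirit of \cite{Va}. Since we allow a small error, the structure need not be polynomially bounded.

\begin{lemma}\label{lem-selection}
Let $Y\subset\bR^d$ and $f\colon Y\to\bR^k$ be uniformly definable and moderately bounded, and let $\eps$ be a scale. There are a constant number of uniformly definable maps $f_i\colon\bR^d\to\bR^k$ with moderate Lipschitz constants such that, for every $y\in Y$, one of the points $(y,f_i(y))$ is at distance less than $\eps$ from the graph of $f$.
\end{lemma}
\begin{proof}
We use induction on a constant bound $e$ for $\dim Y$. If $e=0$, then $Y$ has bounded cardinality and constant maps suffice. Let $e>0$. By definable choice we extend $f$ to $\overline Y$ without changing the closure of its graph, so we may assume that $Y$ is compact.

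Outside a set of dimension less than $e$, $Y$ is a union of a constant number of sets which, after permuting coordinates, have the form $\Gamma=\{(u,\psi(u)):u\in\Omega\}$, where
\begin{itemize}
\item $\Omega\subset\bR^e$ is open, and $\psi$ is $C^1$ with partial derivatives bounded by $1$;
\item $\varphi(u):=f(u,\psi(u))$ is $C^2$, and each $\partial_j^2\varphi_l$ has constant sign on $\Omega$.
\end{itemize}
To see this, divide the smooth part of $Y$ according to the largest Pl\"ucker coordinate of its tangent plane, and apply cell decomposition and Cramer's rule.

Let $Y'\subset Y$ be the closure of the union of the discarded set and the sets $\overline\Gamma\setminus\Gamma$. Then $\dim Y'<e$. Apply the induction hypothesis to $f|_{Y'}$ with accuracy $\eps/2$. The resulting maps serve all points of $N_\delta(Y')$, for a small scale $\delta$.

Let $(u,\psi(u))\in\Gamma\setminus N_\delta(Y')$. A shortest segment from $u$ to $\partial\Omega$ lifts to a path of comparable length in $\Gamma$ that tends to $Y'$. So $u$ lies in $\Omega':=\{u\in\Omega:\dist(u,\partial\Omega)\ge c\delta\}$, for a constant $c>0$. Each $\varphi_l$ is convex or concave along coordinate segments in $\Omega$, and therefore
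\[
|\partial_j\varphi_l(u)|\le 2\sup|f|/\dist(u,\partial\Omega),\qquad u\in\Omega.
\]
Using this for points at distance at most $c\delta/2$, and the bound on $f$ for the others, we see that $\varphi|_{\Omega'}$ has a moderate Lipschitz constant $L$. The map with components $\inf_{u'\in\Omega'}(\varphi_l(u')+L|u-u'|)$, viewed as a map on $\bR^d$, agrees with $f$ on $\Gamma\setminus N_\delta(Y')$. We add one such map for each $\Gamma$ with $\Omega'\neq\emptyset$.
\end{proof}

The next proposition turns polynomial separation into uniform separation.

\begin{proposition}\label{prop-separate}
Let $R\ge1$ be moderate and let $I=[-R,R]^n$. Let $(K_\nu,L_\nu)$ be a constant number of pairs of uniformly definable subsets of $I$, with $K_\nu$ at least a scale away from $L_\nu$. Then there is a smooth diffeomorphism $h$ of $\bR^n$ such that the first and second derivatives of $h^{\pm1}$ are moderate, $h(I)$ lies in a cube independent of $T$, and $\dist(h(K_\nu),h(L_\nu))\ge1$ for all $\nu$.
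\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write points as $(y,t)\in\bR^{n-1}\times\bR$, and take a scale $\eps$ with $\dist(K_\nu,L_\nu)\ge10\eps$ for all $\nu$. For $y\in[-R,R]^{n-1}$, list in increasing order the boundary points of all the sets $\{t:\dist((y,t),K_\nu)\le5\eps\}$. Their number is bounded by a constant $k$. Padding with zeros gives a uniformly definable map $f(y)\in\bR^k$. Let $\xi$ run over the components of the maps $f_i$ of Lemma \ref{lem-selection}, and set
\[
\tau(y,t):=\frac tR+\sum_\xi\sigma\Big(\frac{t-\xi(y)}\eps\Big),\qquad \sigma(s):=\min(1,\max(0,s)).
\]
The function $\tau$ is uniformly definable, has a moderate Lipschitz constant, and is bounded by a constant on $I$. Choose a scale $\delta\le\eps$ such that $\tau$ changes by at most $1/4$ over distance $\delta$. We claim that
\begin{equation}\label{eq-tau}
(y,t)\in K_\nu,\ (\bar y,\bar t)\in L_\nu,\ |y-\bar y|<\delta\quad\Longrightarrow\quad|\tau(y,t)-\tau(\bar y,\bar t)|\ge3/4 .
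\end{equation}
Choose $i$ and $y'$ with $|y-y'|<\eps$ and $|f_i(y)-f(y')|<\eps$. The distance to $K_\nu$ is less than $\eps$ at $(y',t)$ and greater than $8\eps$ at $(y',\bar t)$. So some component of $f(y')$ lies between $t$ and $\bar t$, more than $3\eps$ away from both. The corresponding $\xi(y)$ lies between them, more than $2\eps$ away from both. All terms of $\tau$ are non-decreasing in $t$, so $|\tau(y,t)-\tau(y,\bar t)|\ge1$, and \eqref{eq-tau} follows.

For each $\nu$ and each interval $[j/4,j/4+1/2]$, $j\in\bZ$, project to $\bR^{n-1}$ the parts of $K_\nu$ and $L_\nu$ on which $\tau$ lies in this interval. Only a constant number of intervals matter, and by \eqref{eq-tau} the two projections are at least $\delta$ apart. Let $h'$ be given by the induction hypothesis for these pairs. Let $\tilde\tau$ be a mollification of $\tau$ at a scale so small that $|\tilde\tau-\tau|\le1/16$, and put
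\[
h(y,t):=(h'(y),8\tilde\tau(y,t)).
\]
Since $\partial_t\tilde\tau\ge1/R$, this is a diffeomorphism with the required bounds. Consider a point of $K_\nu$ and a point of $L_\nu$. If their values of $\tau$ differ by at most $1/4$, they lie in a common interval, and $h'$ separates the points by at least $1$. Otherwise $8\tilde\tau$ does.
\end{proof}

Let $U$ be a definable open set. By the approximation theorem for continuous definable functions \cite{Es}, there is a definable $C^1$ function $\tilde w$ on $U$ with $|\tilde w-w|<1$. It is proper and has finitely many critical values. Fix $c$ larger than all of them. A partition of unity gives a smooth vector field $\zeta$ on $\{\tilde w>c\}$ with $d\tilde w(\zeta)<0$.

\begin{proposition}\label{prop-def-compress}
Every definable open set $U$ is compressible.
\end{proposition}
\begin{proof}
We may assume $a>c$, and we take $b=a+5$. For $T\le b$ the identity will do, so let $T>b$. Multiply $\zeta$ by a smooth non-negative function that is supported in $\{a+2<\tilde w<T+3\}$ and positive on $\{a+3\le\tilde w\le T+2\}$. Its flow at a large time is a smooth diffeomorphism $\gamma$ with
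\[
\supp\gamma\subset U_{T+4}\setminus U_{a+1},\qquad\gamma(U_{T+1})\subset U_{a+4}.
\]
We have no bounds on $\gamma$.

Apply Proposition \ref{prop-separate}, with $R=T+5$, to the four pairs $(U_s,I\setminus U_{s+1})$, where $s\in\{a,a+4,T,T+4\}$. They are a scale apart by \eqref{eq-w}. Since $U_{s+1}$ lies in the interior of $I$, we get $N_1(h(U_s))\subset h(U_{s+1})$. Let $P_s$ be the union of the closed cubes of the grid $\frac1{2n}\bZ^n$ that meet $h(U_s)$, so that
\[
h(U_s)\subset P_s\subset h(U_{s+1}).
\]
The smooth diffeomorphism $h\gamma h^{-1}$ is supported in $P_{T+4}\setminus P_a$ and maps $P_T$ into $P_{a+4}$. All the $P_s$ lie in a fixed cube, so only finitely many quadruples $(P_a,P_{a+4},P_T,P_{T+4})$ occur as $T$ varies. For each quadruple that occurs, choose once and for all a smooth diffeomorphism $\gamma'$ with these two properties. Then $h^{-1}\gamma'h$ is a moderate diffeomorphism. It is supported in $U_{T+5}\setminus U_a$ and maps $U_T$ into $U_{a+5}$.
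\end{proof}

Combining this with Theorem \ref{thm-unique}, we obtain the following.

\begin{theorem}\label{thm-definable}
Let $U,V\subset\bR^n$ be open sets, each definable in some o-minimal expansion of the real field. Then $U$ and $V$ are Schwartz equivalent if and only if they are diffeomorphic.
\end{theorem}

\begin{corollary}\label{cor-model}
Every definable open set $U$ is Schwartz equivalent to the interior of a compact semi-algebraic smooth submanifold with boundary of $\bR^n$.
\end{corollary}
\begin{proof}
Let $q$ be a polynomial that is $C^1$-close to $\tilde w$ on $\{\tilde w\le c+4\}$. The set $V=\{\tilde w<c+4,\ q<c+2\}$ is a union of components of $\{q<c+2\}$, so it is semi-algebraic. Its boundary is smooth, and every trajectory of $\zeta$ crosses it exactly once, transversally. So $U$ is $\overline V$ with an open collar attached, and is diffeomorphic to $V$.
\end{proof}

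\section{Engulfing with polynomial bounds}\label{sec-engulfing}

Let $J=[-1,2]$. Given a map $F(x,t)$, we call $F(\{x\}\times J)$ the \emph{track} of $x$. We first show that one can push along embedded tracks in a single step, however long they are.

\begin{lemma}\label{lem-push}
Let $\tilde M\subset\bR^n$ be a $C^4$-submanifold and let $F\colon\bR^{n+1}\to\bR^n$ be a $C^4$ map that restricts to an injective immersion of $\tilde M\times J$. Let $M$ be an open, relatively compact subset of $\tilde M$, and let $L\subset M$ be compact. Assume that all of these are elementary. Let $\lambda\colon\bR^n\to[0,1]$ be smooth, with moderate first and second derivatives, and zero on $M\setminus L$. Then for every scale $\eta$ there is a moderate diffeomorphism $G$ such that
\begin{enumerate}
\item $G(F(x,t))=F(x,t+\lambda(x))$ for $x\in M$ and $0\le t\le1-\lambda(x)$;
\item if $G(z)\ne z$, then $z$ and $G(z)$ lie within $\eta$ of the track of one point of $L$.
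\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi(x,t)$ be the orthogonal projection onto the normal space of the immersion at $(x,t)$. It is elementary and $C^3$. Consider the map
\[
(x,t,v)\mapsto z=F(x,t)+v,\qquad v\in\operatorname{Im}\Pi(x,t).
\]
For each $T$ and all small $\eta$, it is injective with invertible differential on the set where $(x,t)\in\overline M\times J$ and $|v|\le\eta$. By Lemma \ref{lem-transfer}, this holds for our scale $\eta$ after decreasing it. Let $\mathcal N$ be the open set of points $z$ with $x\in M$, $-1<t<2$ and $|v|<\eta$. On $\mathcal N$, the coordinates $x,t,v$ are elementary $C^3$ functions of $z$. Their first and second derivatives are bounded for each $T$, hence moderate.

We transport normal vectors by Kato's equation \cite[II.4.2]{Ka}. For $z\in\mathcal N$ and $s\in J$, let $\mathsf A(z,s)$ solve
\[
\partial_s\mathsf A=\omega\mathsf A,\qquad \mathsf A(z,0)=\mathrm{Id},\qquad\omega(z,s):=[\partial_s\Pi,\Pi](x(z),s).
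\]
The matrix $\omega$ is antisymmetric and $[\omega,\Pi]=\partial_s\Pi$. So $\mathsf A(z,s)$ is orthogonal and carries $\operatorname{Im}\Pi(x,0)$ onto $\operatorname{Im}\Pi(x,s)$. The derivatives of $\omega$ of order at most two are moderate by Lemma \ref{lem-transfer}. The same holds for $\mathsf A$, by orthogonality and the formula
\[
\partial_z\mathsf A(z,s)=\mathsf A(z,s)\int_0^s\big(\mathsf A^{-1}(\partial_z\omega)\mathsf A\big)(z,s')\,ds' .
\]

Fix a smooth vector field on $\bR$ that equals $1$ on $[0,1]$ and is supported in $[-\frac12,\frac32]$, and let $\beta_s$ be its flow. Fix a smooth function $\chi$ supported in $\frac12\bB$ with $\chi(0)=1$. On $\mathcal N$ put
\[
G(z):=F(x,t')+\mathsf A(z,t')\mathsf A(z,t)^{-1}v,\qquad t':=\beta_{\lambda(x)\chi(v/\eta)}(t).
\]
This map preserves $x$ and $|v|$, and $\mathsf A(z,\cdot)$ depends only on $x$. So its inverse is given by the same formula with $-\lambda$. It is the identity outside a compact subset of $\mathcal N$, and its extension by the identity has all the required properties.
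\end{proof}

\begin{definition}\label{def-arrow}
Let $W\subset W'$ and $O\subset O'$ be open subsets of $\bR^n$, possibly depending on $T$. We write $(W,O)\to_p(W',O')$ if for every compact elementary $X\ll W$ with $\dim X\le p$ there is a moderately H\"older map $H\colon X\times[0,1]\to\bR^n$ with $H(x,0)=x$ and
\[
H(X\times[0,1])\ll W',\qquad H(X\times\{1\})\cup H((X\cap O)\times[0,1])\ll O'.
\]
\end{definition}

\begin{remark}\label{rem-elementary}
Given such an $H$, put $H^*(x,t)=H(x,\min(1,\max(0,2t-1)))$. The map $(H^*(x,t)-x)/t$, taken to be $0$ for $t\le 1/2$, is moderately H\"older on $X\times J$. So by Lemma \ref{lem-approx}, $H^*$ can be approximated on $X\times J$, within any scale, by a map $x+tE(x,t)$ with $E$ elementary and $C^4$ on $\bR^{n+1}$.
\end{remark}

\begin{theorem}\label{thm-engulfing}
Let $-1\le r\le p\le n-3$ and $m=2^{r+1}-1$, and suppose that
\[
(W_0,O_0)\to_p(W_1,O_1)\to_p\dots\to_p(W_m,O_m).
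\]
Let $Q\ll O_0$ and $X\ll W_0$ be compact elementary sets with $\dim Q\le n-3$ and $\dim X\le r$. Then there is a moderate diffeomorphism $g$ with $\supp g\ll W_m$ and $g(Q\cup X)\ll O_m$.
\end{theorem}

When $r=n-3$, the tracks that cross other tracks sweep out a set of dimension $r$, too large for the induction hypothesis. We deal with this by dividing almost all the tracks into two families, neither of which contains a crossing pair, and pushing once along each.

\begin{proof}
We use induction on $r$. For $r=-1$ take $g=\mathrm{id}$. Let $r\ge0$ and $l=2^r-1$, so that $m=2l+1$.

\emph{Step 1: reduction to a manifold.} Replace $X$ by $\overline{X\setminus Q}$. Let $B$ be the union of $X\cap Q$ and the set of points of $X$ near which $X$ is not an $r$-dimensional $C^4$-submanifold. Then $B$ is compact and elementary, and $\dim B\le r-1$. By induction, a moderate diffeomorphism $g_0$ with $\supp g_0\ll W_l$ satisfies $g_0(Q\cup B)\ll O_l$. By Lemma \ref{lem-approx} we may take it elementary and $C^4$. We replace $Q,X,B$ by $g_0(Q\cup B),g_0(X),g_0(B)$. Now
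\[
Q\ll O_l,\qquad X\ll W_l,\qquad B=X\cap Q,\qquad\dim B\le r-1,
\]
and $X\setminus B$ is an $r$-dimensional $C^4$-submanifold.

\emph{Step 2: general position.} Apply Definition \ref{def-arrow} and Remark \ref{rem-elementary} to $X$, and consider the maps
\[
F(x,t)=x+t\,(E(x,t)+q(x,t)),
\]
where $q\colon\bR^{n+1}\to\bR^n$ is a polynomial map of degree at most $3$. If the approximation is close enough and the coefficients of $q$ are bounded by a small scale, then
\begin{equation}\label{eq-F}
F(X\times J)\ll W_{l+1},\qquad F(X\times\{1\})\cup F(B\times J)\ll O_{l+1}.
\end{equation}
Let $\Xi=X\times(J\setminus\{0\})$, let $\pi\colon X\times J\to X$ be the projection, and set
\begin{align*}
D&=\{(u,v)\in\Xi^2:u\ne v,\ F(u)=F(v)\},\\
D_1&=\{(u,v)\in D:v\in(X\times\{1\})\cup(B\times J)\},\\
D_2&=\{((u,v),(u',v'))\in D^2:(u,v)\ne(u',v'),\ \pi u=\pi u'\},\\
E_1&=\{u\in\Xi:F(u)\in Q\cup X\},\\
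E_2&=\{u\in(X\setminus B)\times J:F|_{(X\setminus B)\times J}\text{ is not an immersion at }u\}.
\end{align*}
We claim that, for $q$ outside a set with empty interior,
\begin{itemize}
\item[(G1)] $\dim D\le r-1$, and $\pi u\ne\pi v$ for all $(u,v)\in D$;
\item[(G2)] $D_1,D_2,E_1,E_2$ have dimension at most $r-2$.
\end{itemize}
We use the following consequence of the fiber dimension formula. Suppose that each point of a semi-algebraic set of dimension at most $e$ imposes on $q$ a condition of codimension at least $c$, which depends semi-algebraically on the point. Then for generic $q$ the points whose condition holds form a set of dimension at most $e-c$.

By varying $q$, we can prescribe the values of $F$ at any four distinct points of $\Xi$. Since $n\ge r+3$, this gives the bounds $2(r+1)-n\le r-1$ for $D$, $(r+2)-n<0$ for the pairs with $\pi u=\pi v$, $(2r+1)-n\le r-2$ for $D_1$, and $(r+1)-3$ for $E_1$.

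Consider a point of $D_2$. If $u=u'$, then $u,v,v'$ are distinct and the bound is $3(r+1)-2n<r-2$. If $u\ne u'$, then $F(u)\ne F(u')$ by (G1). So the four points are distinct and the bound is $(3r+4)-2n\le r-2$.

For $E_2$, the differential of $F$ at a point with $t\ne0$ can be prescribed, and non-injective linear maps $\bR^{r+1}\to\bR^n$ have codimension $n-r\ge3$. At $t=0$ the condition is that $(E+q)(x,0)$ be tangent to $X$, which also has codimension $n-r$. This proves the claim.

The exceptional set of $q$ is elementary. By Lemma \ref{lem-transfer}(2) we can fix $q$ so that $F$ is elementary and \eqref{eq-F}, (G1) and (G2) hold.

\emph{Step 3: two embedded families of tracks.} Order $\bR^{n+1}$ lexicographically and put
\[
S_+=\{\pi u:(u,v)\in D,\ u<v\},\qquad S_-=\{\pi u:(u,v)\in D,\ u>v\}.
\]
The set $S_+\cap S_-$ is contained in a projection of $D_2$, and $\dim(\overline{S_\pm}\setminus S_\pm)\le r-2$ by (G1). Hence the compact elementary set
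\[
\Sigma:=(\overline{S_+}\cap\overline{S_-})\cup\overline{\pi(E_1\cup E_2)}\cup\overline{\{\pi u:(u,v)\in D_1\}}
\]
has dimension at most $r-2$. Let $A=B\cup\Sigma$ and $X_\pm=X\setminus(A\cup\overline{S_\pm})$. The sets $X_\pm$ are open in $X\setminus B$ and cover $X\setminus A$.

The map $F$ is an injective immersion on each of $X_+\times J$ and $X_-\times J$. Indeed, these sets miss $E_2$. If $F(u)=F(v)$ with $u\neq v$, then either one of the two points has $t=0$ and the other is in $E_1$, or $(u,v)\in D$. In the latter case one point projects to $S_+$ and the other to $S_-$.

\emph{Step 4: the remaining tracks.} Let $\Lambda=F(A\times J)$. Let $A'$ be the compact set of $y\in X$ whose track meets $\Lambda$, and let $\Lambda'=F(A'\times J)\supset\Lambda$. We claim that $\dim(A'\setminus B)\le r-2$.

Let $y\in A'\setminus A$, so that $F(y,t)=F(x,s)$ with $x\in A$. Then $s\ne0$, for otherwise $(y,t)\in E_1$. If $t=0$, then $y\in F(E_1)$, a set of dimension at most $r-2$. If $t\neq 0$, then $((x,s),(y,t))\in D$. Moreover $x\in\Sigma$, since $x\in B$ would give $((y,t),(x,s))\in D_1$ and $y\in\Sigma$. Now the map $(u,v)\mapsto\pi u$ is injective on $D$ outside a projection of $D_2$. So $\{(u,v)\in D:\pi u\in\Sigma\}$ has dimension at most $r-2$, and the claim follows.

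By \eqref{eq-F}, the induction hypothesis applies to the last $l$ arrows and the sets
\[
Q'=Q\cup F(X\times\{1\})\cup F(B\times J),\qquad X'=F(\overline{A'\setminus B}\times J).
\]
We obtain a moderate diffeomorphism $g_1$ with $\supp g_1\ll W_m$, and a scale $\delta$, such that
\begin{equation}\label{eq-g1}
g_1(N_\delta(Q'\cup X'))\ll O_m .
\end{equation}
Note that $\Lambda'\subset Q'\cup X'$.

\emph{Step 5: two pushes.} By compactness, for each $T$ and all small $\eps>0$,
\begin{equation}\label{eq-eps}
\text{every track of a point of $X$ that meets }N_{2\eps}(\Lambda)\text{ lies in }N_{\delta/2}(\Lambda').
\end{equation}
By Lemma \ref{lem-transfer} this holds for a scale $\eps\le\delta/2$. Let $K$ be the set of $x\in X$ whose track is not contained in $N_\eps(\Lambda)$. It is a compact elementary subset of $X_+\cup X_-$. Put $d_\pm(x)=\min(1,\dist(x,A\cup\overline{S_\pm}))$, and choose a scale $\kappa$ with $\max(d_+,d_-)\ge4\kappa$ on $K$. Let
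\[
M_\pm=\{x\in X:d_\pm(x)>\kappa\},\qquad L_\pm=\{x\in X:d_\pm(x)\ge2\kappa\}.
\]
Take smooth $\mu_\pm\colon\bR^n\to[0,1]$ with moderate derivatives, equal to $0$ where $d_\pm\le2\kappa$ and to $1$ where $d_\pm\ge4\kappa$. The functions $\lambda_+=\mu_+$ and $\lambda_-=(1-\mu_+)\mu_-$ satisfy $\lambda_++\lambda_-=1$ on $K$.

Let $G_\pm$ be given by Lemma \ref{lem-push} for $X_\pm,M_\pm,L_\pm,\lambda_\pm$ and a scale $\eta\le\eps$. Since $K$ and $L_\pm$ miss $A$, the definitions of $E_1$ and $D_1$ show that
\begin{align*}
F(L_+\times J)&\text{ is disjoint from }Q\cup(X\setminus M_+),\\
F(L_-\times J)&\text{ is disjoint from }Q\cup F((K\setminus M_-)\times\{1\}).
\end{align*}
All these sets are compact and elementary. So for a small scale $\eta$, the maps $G_+$ and $G_-$ fix pointwise the respective sets on the right, and $\supp G_\pm\ll W_{l+1}$. In particular both fix $Q$, and $G_+(x)=F(x,\lambda_+(x))$ for every $x\in X$. There are three cases.
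\begin{itemize}
\item If $x\in K\cap M_-$, then $G_-G_+(x)=F(x,1)$ by Lemma \ref{lem-push}(1).
\item If $x\in K\setminus M_-$, then $G_+(x)=F(x,1)$, and $G_-$ fixes this point.
\item If $x\in X\setminus K$, then $G_+(x)\in N_\eps(\Lambda)$. By Lemma \ref{lem-push}(2) and \eqref{eq-eps}, $G_-G_+(x)\in N_\delta(\Lambda')$.
\end{itemize}
Thus $G_-G_+(Q\cup X)\subset N_\delta(Q'\cup X')$. By \eqref{eq-g1}, the map $g=g_1G_-G_+g_0$ has the required properties for the original sets.
\end{proof}

\section{A homotopy criterion for Schwartz equivalence}\label{sec-homotopy}

We consider two conditions on $U$, in which all numbers are positive. The first says that sets of codimension three can be deformed inwards. The second says that two-dimensional sets can be deformed outwards.
\begin{itemize}
\item[(In)] For every constant $a'$ there is a constant $a\ge a'$ such that, for every constant $b$ and moderate $R$, there are a constant $b'$ and a moderate $R'\ge R$ with
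\[(U(a,R),U(0,b))\to_{n-3}(U(a',R'),U(0,b')).\]
\item[(Out)] For every constant $a'$ and moderate $S'$ there are a constant $a\ge a'$ and a moderate $S\ge S'$ such that, for every moderate $R$, there is a moderate $R'\ge R$ with
\[(U(a,R),U(S,\infty))\to_{2}(U(a',R'),U(S',\infty)).\]
\end{itemize}

We say that a scale $h$ is \emph{fine for $R$} if, for every $x\in U_R$, the ball of radius $2\sqrt n\,h$ about $x$ lies in $U$ and $|w-w(x)|<1/2$ on it. By \eqref{eq-w}, such scales exist for every moderate $R$.

\begin{proposition}\label{prop-inout}
If $n\ge5$ and $U$ satisfies \emph{(In)} and \emph{(Out)}, then $U$ is compressible.
\end{proposition}
\begin{proof}
Fix a constant $a$. We form chains of the lengths required by Theorem \ref{thm-engulfing}, choosing the numbers $a,S$ from the last pair to the first, and then $b,R$ from the first pair to the last. By (Out), there are a constant $a_0\ge a$, moderate numbers $S\ge T$ and $R\ge S+2$, and a chain of arrows $\to_2$
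\[
\text{from }(U(a_0,S+2),U(S,\infty))\text{ to }(U(a,R),U(T,\infty)).
\]
By (In), there are constants $a_1,b$, a moderate $R'$, and a chain of arrows $\to_{n-3}$
\[
\text{from }(U(a_1,R+3),U(0,a_1+2))\text{ to }(U(a_0+4,R'),U(0,b)).
\]
Let $h$ be fine for $R+3$.

Let $Z$ be the union of the $2$-faces of the grid $h\bZ^n$ that meet $\{a_0+1\le w\le R+1\}$. Each of them lies in $U(S+\frac12,R+2)$ or in $U(a_0+\frac12,S+\frac32)$. Since $2\le n-3$, Theorem \ref{thm-engulfing} gives a moderate diffeomorphism $g_1$, supported in $U(a,R)$, with $g_1(Z)\ll U(T,\infty)$. The set $K=g_1^{-1}(U_T)$ lies in $U_R$ and is at least a scale away from $Z$. Hence there is a scale $\eta<h/2$ such that every $x\in K$ with $w(x)\ge a_0+3$ has at least three coordinates at distance more than $\eta$ from $h\bZ$.

Let $Y$ be the union of the $(n-3)$-faces of the grid $h(\bZ+\frac12)^n$ that meet $U_{R+2}$. Each of them lies in $U(0,a_1+\frac32)$ or in $U(a_1+\frac12,R+\frac52)$. Theorem \ref{thm-engulfing} gives a moderate diffeomorphism $g_2$, supported in $U(a_0+4,R')$, and a scale $\delta$, with $g_2(N_\delta(Y))\subset U_b$.

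It remains to move $K$ towards $Y$. Choose an increasing smooth diffeomorphism $\theta$ of $\bR$, with moderate first and second derivatives for $\theta^{\pm1}$, that commutes with translation by $h$, is the identity near $h\bZ$, and maps $[\eta,h-\eta]$ to within $\delta/2$ of $h/2$. Choose a smooth $\chi\colon\bR^n\to[0,1]$ with moderate derivatives, supported in $U(a_0+1,R+2)$ and equal to $1$ on $\{a_0+2\le w\le R+1\}$. Let $x^{(i)}$ be obtained from $x$ by replacing $x_i$ with the midpoint of its grid interval, and put
\[
\Theta_i(x):=x+\chi(x^{(i)})\,(\theta(x_i)-x_i)\,e_i .
\]
On each grid interval in the $i$-th direction, $\Theta_i$ is a fixed convex combination of $\theta$ and the identity. So it is a moderate diffeomorphism.

The composition $\Theta=\Theta_n\cdots\Theta_1$ preserves every grid cube and is supported in $U(a_0,R+3)$. It acts as $\theta$ on every coordinate of $x$ when $a_0+3\le w(x)\le R$. Therefore $\Theta(K)\subset U_{a_0+4}\cup N_\delta(Y)$. The map $g=g_2\Theta g_1^{-1}$ fixes $U_a$, has $\supp g\ll U$, and sends $U_T$ into $U_{\max(b,a_0+4)}$.
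\end{proof}

\begin{definition}
A map $f\colon U\to V$ is a \emph{tempered H\"older map} if for some $C$ and all $x,y\in U$,
\[
w_U(x)^{1/C}\le w_V(f(x))\le w_U(x)^C,\quad|f(x)-f(y)|\le(w_U(x)+w_U(y))^C|x-y|^{1/C}.
\]
A \emph{tempered homotopy} is a map on $U\times[0,1]$ satisfying the same conditions, with $w_U(x,t):=w_U(x)$. We say that $V$ \emph{dominates} $U$ if there are tempered H\"older maps $f\colon U\to V$ and $f'\colon V\to U$ and a tempered homotopy from $\mathrm{id}_U$ to $f'f$. If there is also one from $\mathrm{id}_V$ to $ff'$, then $U$ and $V$ are \emph{tempered homotopy equivalent}.
\end{definition}

\begin{theorem}\label{thm-homotopy}
Let $n\ge5$, let $V\subset\bR^n$ be an open set definable in an o-minimal expansion of the real field, and let $U\subset\bR^n$ be any open set. The following are equivalent:
\begin{enumerate}
\item $U$ and $V$ are Schwartz equivalent;
\item $U$ and $V$ are diffeomorphic and tempered homotopy equivalent;
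\item $U$ and $V$ are diffeomorphic and $V$ dominates $U$.
\end{enumerate}
\end{theorem}
\begin{proof}
A Schwartz equivalence $\phi$ is a tempered H\"older map by Lemma \ref{lem-criterion}: use the bound on $D\phi$ when $|x-y|\le1/(2w_U(x))$, and the bound on $|\phi|$ otherwise. So (1) implies (2), which implies (3).

Assume (3). By Theorem \ref{thm-unique} and Propositions \ref{prop-def-compress} and \ref{prop-inout}, it is enough to verify (In) and (Out) for $U$. Tempered H\"older maps are closed under composition. So by Corollary \ref{cor-model} we may assume that $V$ is the interior of a compact smooth manifold with boundary. Let $d=\dist(\cdot,\partial V)$, and choose $d_0\le1/2$ so that $\{d\le d_0\}$ is a collar foliated by normal segments. Choose $a_*\ge1/d_0$ so that $d(f(x))\le d_0$ whenever $w(x)>a_*$, where $w=w_U$.

For such $x$ and for $S\ge a_*$, let $\gamma_{x,S}$ be the following path. It first follows the tempered homotopy from $x$ to $f'f(x)$. It then follows the image under $f'$ of the normal segment from $f(x)$ to the level $d=1/S$. Since $w_V$ is comparable to $1/d$, there is a constant $C\geq1$ such that
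\[
\min(w(x),S)^{1/C}\le w\le\max(w(x),S)^C\quad\text{along }\gamma_{x,S},
\]
and $S^{1/C}\le w\le S^C$ at its endpoint. For moderate $R$ and $S$ these paths form a moderately H\"older homotopy on $U(a_*,R)$.

Given $a'$, let $a=\max(a_*,(a'+1)^C)$. Taking $S=a$ gives (In), with $b'=\max(a,b)^C+1$. Taking $S=\max(a,(S'+1)^C)$ gives (Out). In both cases $R'=\max(R,S)^C+1$.
\end{proof}

\section{Domains that are Schwartz equivalent to the ball}\label{sec-ball}

\begin{definition}
We say that $U$ is \emph{polynomially contractible and polynomially simply-connected at infinity} if there is $C\geq1$ such that the following hold for all real $L\ge S\ge2$.
\begin{itemize}
\item[(F1)] For $0\le k\le n-1$, every $L$-Lipschitz map from the unit sphere $\mathbb S^k$ to $U_L$ extends to an $L^C$-Lipschitz map from the closed unit $(k+1)$-ball to $U_{L^C}$.
\item[(F2)] If $k\le1$ and the map avoids $U_{S^C}$, then the extension can be chosen to avoid $U_S$.
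\end{itemize}
\end{definition}

For example, Nazarov's chain of discs \cite[Section 7]{PS}, and the analogous chain of balls in $\bR^n$, violate (F1) for $k=0$.

\begin{theorem}\label{thm-ball}
Let $n\ge5$. A non-empty open set $U\subset\bR^n$ is Schwartz equivalent to $\bB$ if and only if it is polynomially contractible and polynomially simply-connected at infinity.
\end{theorem}
\begin{proof}
By Lemma \ref{lem-criterion}, conditions (F1) and (F2) are invariant under Schwartz equivalence. The ball is Schwartz equivalent to $\bR^n$, where (F1) is obtained by coning. For (F2), deform the map radially into the sphere of radius $S$. Two points are joined there by an arc. An $L$-Lipschitz loop misses a cap of angular radius $c/L$, and is contracted by stereographic projection from the center of that cap. This proves necessity.

Conversely, assume (F1) and (F2). Continuous maps can be approximated by Lipschitz ones, so $U$ is $(n-1)$-connected. Being an open $n$-manifold, it is contractible. By (F2) it is connected and simply-connected at infinity. By Stallings' theorem \cite{St} (see also \cite{Si1}), a smooth manifold of dimension $n\ge5$ with these properties is diffeomorphic to $\bR^n$. Fix a diffeomorphism $\bR^n\to U$, and call the images of closed balls centered at the origin \emph{coordinate balls}. As before, it is enough to verify (In) and (Out). Let $p$ be $n-3$ or $2$ accordingly.

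Given $a'$, choose a coordinate ball $\Delta\supset U_{a'+1}$ and a constant $a\ge a'$ with $\Delta\subset U_{a-1}$. We may assume $S'\ge a$, and we will take $b',R'\ge a$. We make two reductions.

First, we may ignore the requirement that the homotopies stay away from $U_{a'}$. Indeed, by Remark \ref{rem-elementary} a homotopy of $X$ may be taken elementary, and then its image has dimension less than $n$. By Lemma \ref{lem-transfer}, the image is a scale away from some point $z$ of a fixed small ball in the interior of $\Delta$. Compose the homotopy with the map that projects $\Delta\setminus\{z\}$ from $z$ radially onto $\partial\Delta$, in the fixed coordinates, and is the identity outside $\Delta$. The result is moderately H\"older and avoids the interior of $\Delta$. Only values in $\Delta$ have changed, and they remain in $\Delta$.

Second, it is enough to deform one grid skeleton. Given $R$, let $h$ be fine for $R+1$, and let $\Gamma$ be the $p$-skeleton of the union of the cubes of $h\bZ^n$ that meet $U_{R+1}$. Let $X\subset U_R$ be compact and elementary with $\dim X\le p$. The points having at least $p+1$ coordinates in $h(\bZ+\frac12)$ form a set of dimension $n-p-1$. By Lemma \ref{lem-transfer}, a translate of $X$ by a vector shorter than $h$ is a scale away from this set. Apply to each coordinate a non-decreasing piecewise linear function that rounds to $h\bZ$ outside an $\eta$-neighborhood of $h(\bZ+\frac12)$, for a small scale $\eta$. We get a map $X\to\Gamma$ with moderate Lipschitz constant. Along the straight homotopy from the inclusion to this map, $w$ changes by less than $1/2$. So it suffices to construct the homotopies on $\Gamma$, with $b+1$ and $S-1$ in place of $b$ and $S$. As $\Gamma$ does not depend on $X$, neither will $R'$.

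We extend maps over the cells of $\Gamma$ and $\Gamma\times[0,1]$ in order of increasing dimension. All cells of one dimension are treated at once, so there are a constant number of rounds and all bounds remain moderate.

For (In), choose a coordinate ball containing $U_{b+2}$. Contract radially to its center the faces of $\Gamma$ that meet $U_{b+1}$, and send $\Gamma\times\{1\}$ to the center. Extend over the remaining cells by (F1).

For (Out), put $S_1=S'+1$, $S_2=S_1^C$, $S_3=S_2^C$ and $S=S_3+2$. Let $\Gamma_0$ be the subcomplex of faces contained in $U(S_3,\infty)$. It contains every point of $\Gamma$ with $w>S-1$. Let the homotopy be stationary on $\Gamma_0$. At time $1$, send the other vertices to a point where $w=S_3+1$. By (F2), extend this map over the other edges avoiding $U_{S_2}$, and then over the other squares avoiding $U_{S_1}$. Finally, extend over the remaining cells of $\Gamma\times[0,1]$ by (F1).
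\end{proof}

\section{Bi-H\"older domains and quasiballs}\label{sec-quasi}

\begin{corollary}\label{cor-holder}
Let $n\ge5$ and let $U,V\subset\bR^n$ be bounded open sets that are bi-H\"older homeomorphic. If $V=\bB$, or if $V$ is definable and diffeomorphic to $U$, then $U$ and $V$ are Schwartz equivalent.
\end{corollary}
\begin{proof}
A bi-H\"older homeomorphism distorts the distance to the boundary by at most a power \cite[Lemma 3.1]{PS}, so it is a tempered homotopy equivalence. If $V=\bB$, then $U$ is diffeomorphic to $V$ by Stallings' theorem. Apply Theorem \ref{thm-homotopy}.
\end{proof}

A \emph{quasiball} is the image of $\bB$ under a quasisymmetric homeomorphism $f$ of $\bR^n$. Such an $f$ is bi-H\"older on bounded sets. Moreover, the quasisymmetric homeomorphisms with a given distortion function, normalized by $f(0)=0$ and $|f(e_1)|=1$, form a compact family \cite[Chapters 10, 11]{He}.

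In dimension three we use two classical results of Moise and Munkres \cite{Mo,Mu}. Homeomorphic smooth $3$-manifolds are diffeomorphic, and a compactly supported homeomorphism of an open subset of $\bR^3$ is a uniform limit of compactly supported smooth diffeomorphisms of that subset. The reduction to finitely many local models below follows an idea of Carleson \cite{Ca} and of Tukia and V\"ais\"al\"a \cite{TV}.

\begin{theorem}\label{thm-quasiballs}
For $n\ge2$, $n\ne4$, every quasiball in $\bR^n$ is Schwartz equivalent to $\bB$.
\end{theorem}
\begin{proof}
The case $n=2$ is proved in \cite{PS}, and $n\ge5$ follows from Corollary \ref{cor-holder}. Let $n=3$ and $U=f(\bB)$. It is enough to show that $U$ is compressible. Let $B_j=\{|x|\le1-2^{-j}\}$. We will construct, for $j\ge5$, smooth diffeomorphisms $\gamma_j$ supported in $f(B_{j+2}\setminus B_{j-2})$ with
\[
\gamma_j(f(B_{j+1}))\subset f(B_j),\qquad|D\gamma_j^{\pm1}|\le C,\qquad|D^2\gamma_j^{\pm1}|\le C^j .
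\]
This suffices. Indeed, given $a$, choose $j_0\geq5$ with $U_a\subset f(B_{j_0-2})$. As $f$ is bi-H\"older, there is $j\ge j_0$ with $j=O(\log T)$ and $U_T\subset f(B_{j+1})$, and then $f(B_{j+2})\ll U$. The map $\gamma_{j_0}\gamma_{j_0+1}\cdots\gamma_j$ is a moderate diffeomorphism that fixes $U_a$ and sends $U_T$ into $f(B_{j_0})$.

Let $\rho=2^{-j}/20$, and take a maximal $\rho$-separated set of points $c$ in $B_{j+1}\setminus B_{j-1}$. Fix a smooth $\chi\colon\bR^3\to[0,1]$ that equals $1$ on $2\bB$ and is supported in $3\bB$. Put
\[
\alpha_c(x)=x-\kappa\rho\,\chi\Big(\frac{x-c}\rho\Big)\frac x{|x|},
\]
where the constant $\kappa\in(0,1)$ is so small that $|D\alpha_c-\mathrm{Id}|\le1/2$. Divide the points $c$ into a bounded number of classes, in each of which the balls $c+4\rho\bB$ are disjoint. The product of the $\alpha_c$ in one class is $2$-Lipschitz. Applying all the classes in turn moves every point of $B_{j+1}\setminus B_{j-1}$ inwards by at least $\kappa\rho$. So a composition of $m$ such products, with $m$ independent of $j$, maps $B_{j+1}$ into $B_{j-1}$.

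Let $\ell_c=|f(c+\rho e_1)-f(c)|\ge C^{-j}$. The pairs of rescaled maps
\[
u\mapsto\frac{f(c+\rho u)-f(c)}{\ell_c},\qquad u\mapsto\frac{\alpha_c(c+\rho u)-c}\rho,
\]
for all $j$ and $c$, lie in a compact family of pairs $(f_*,\alpha_*)$ of homeomorphisms of $\bR^3$ with $\supp\alpha_*\subset3\overline\bB$. For each such pair, approximating $f_*\alpha_*f_*^{-1}$ gives a smooth diffeomorphism $\gamma_*$, compactly supported in $f_*(4\bB)$, with $\sup|f_*^{-1}\gamma_*f_*-\alpha_*|<2^{-m}$. The same $\gamma_*$ serves all nearby pairs, so finitely many $\gamma_*$ serve the whole family.

Scaling back, we get diffeomorphisms $\gamma_c$ supported in $f(c+4\rho\bB)$ with
\[
|f^{-1}\gamma_cf-\alpha_c|<2^{-m}\rho,\qquad|D\gamma_c^{\pm1}|\le C,\qquad|D^2\gamma_c^{\pm1}|\le C/\ell_c .
\]
Let $\gamma_j$ be obtained from the composition of $m$ products above by replacing each $\alpha_c$ with $\gamma_c$. Then $f^{-1}\gamma_jf$ differs from that composition by at most $(1+2+\dots+2^{m-1})2^{-m}\rho<\rho$, so it maps $B_{j+1}$ into $B_j$. The derivative bounds hold because $m$ is fixed and the supports within each class are disjoint.
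\end{proof}

\begin{thebibliography}{CDMW}
\bibitem[ABB]{ABB} F. Acquistapace, R. Benedetti, F. Broglia, \emph{Effectiveness-non effectiveness in semialgebraic and PL geometry}, Invent. Math. 102 (1990).
\bibitem[AG]{AG} A. Aizenbud, D. Gourevitch, \emph{Schwartz functions on Nash manifolds}, Int. Math. Res. Not. (2008).
\bibitem[BPR]{BPR} S. Basu, R. Pollack, M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.
\bibitem[Br]{Br} M. Brown, \emph{The monotone union of open $n$-cells is an open $n$-cell}, Proc. Amer. Math. Soc. 12 (1961).
\bibitem[Ca]{Ca} L. Carleson, \emph{The extension problem for quasiconformal mappings}, in Contributions to Analysis, Academic Press, 1974.
\bibitem[CDMW]{CDMW} G. Chambers, D. Dotterrer, F. Manin, S. Weinberger, \emph{Quantitative null-cobordism}, J. Amer. Math. Soc. 31 (2018).
\bibitem[dC]{dC} F. du Cloux, \emph{Sur les repr\'esentations diff\'erentiables des groupes de Lie alg\'ebriques}, Ann. Sci. \'Ecole Norm. Sup. 24 (1991).
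\bibitem[vdD]{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge Univ. Press, 1998.
\bibitem[Es]{Es} J. Escribano, \emph{Approximation theorems in o-minimal structures}, Illinois J. Math. 46 (2002).
\bibitem[He]{He} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.
\bibitem[Ka]{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.
\bibitem[Mo]{Mo} E. Moise, \emph{Geometric Topology in Dimensions 2 and 3}, Springer, 1977.
\bibitem[Mu]{Mu} J. Munkres, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms}, Ann. of Math. 72 (1960).
\bibitem[Na]{Na} A. Nabutovsky, \emph{Non-recursive functions, knots ``with thick ropes'', and self-clenching ``thick'' hyperspheres}, Comm. Pure Appl. Math. 48 (1995).
\bibitem[PS]{PS} E. Prywes, A. Shaviv, \emph{On Schwartz equivalence of quasidiscs and other planar domains}, arXiv:2006.05375.
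\bibitem[Sh]{Sh} A. Shaviv, \emph{Tempered distributions and Schwartz functions on definable manifolds}, J. Funct. Anal. 278 (2020), arXiv:1802.01094.
\bibitem[Shi]{Shi} M. Shiota, \emph{Classification of Nash manifolds}, Ann. Inst. Fourier 33 (1983).
\bibitem[Si1]{Si1} L. Siebenmann, \emph{On detecting Euclidean space homotopically among topological manifolds}, Invent. Math. 6 (1968).
\bibitem[Si2]{Si2} L. Siebenmann, \emph{Regular (or canonical) open neighborhoods}, General Topology Appl. 3 (1973).
\bibitem[St]{St} J. Stallings, \emph{The piecewise-linear structure of Euclidean space}, Proc. Cambridge Philos. Soc. 58 (1962).
\bibitem[TV]{TV} P. Tukia, J. V\"ais\"al\"a, \emph{Quasiconformal extension from dimension $n$ to $n+1$}, Ann. of Math. 115 (1982).
\bibitem[Va]{Va} G. Valette, \emph{Lipschitz triangulations}, Illinois J. Math. 49 (2005).
\bibitem[Ze]{Ze} E. C. Zeeman, \emph{The Poincar\'e conjecture for $n\ge5$}, in Topology of 3-Manifolds and Related Topics, Prentice-Hall, 1962.
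\end{thebibliography}

\end{document}
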